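\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[algoruled,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\CFL}{CFL}
\DeclareMathOperator{\ICFL}{ICFL}
\DeclareMathOperator{\per}{per}
\numberwithin{equation}{section}

\title{\Large\bf The exact comparison complexity of\\
Lyndon and inverse Lyndon factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonizzoni, De Felice, Zaccagnino and Zizza proved that the canonical inverse
Lyndon factorization $\ICFL(w)$ of a word $w$ is computable in linear time.
We determine the exact cost of this computation over a general ordered alphabet.
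For every length $n$, exactly $\lfloor 7(n-1)/5\rfloor$ three-way comparisons of
letters are necessary and sufficient in the worst case. The upper bound is
attained in linear time. The lower bound holds for every deterministic algorithm,
even if it may return any inverse Lyndon factorization of $w$. The same number is
the exact complexity of the classical Lyndon factorization, for which it is
attained with constant working space. This improves Duval's bound of $3n/2$
comparisons.
\end{abstract}

\section{Introduction}\label{intro}

Every nonempty word over an ordered alphabet is, in exactly one way, a
nonincreasing product of Lyndon words \cite{CFL}. Duval showed how to find this
Lyndon factorization in linear time \cite{duval}. On a word of length $n$, his
algorithm makes at most $2n$ comparisons of letters with constant working space,
and at most $3n/2$ with an auxiliary table of linear size. Variants for small
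alphabets and for run-length encoded words are given in \cite{GGT}.

Inverse Lyndon factorizations were introduced by Bonizzoni, De Felice, Zaccagnino
and Zizza \cite{BDZZ}. A word $w$ can have many of them, and the main result of
\cite{BDZZ} singles out a canonical one, $\ICFL(w)$, which is computable in linear
time. It is obtained by grouping factors of $\CFL_{in}(w)$, the Lyndon
factorization for the inverse order, and so it is compatible with the sorting of
suffixes.

Relations between $\ICFL(w)$ and common prefixes of suffixes were found in
\cite{lcp}, and conversions between $\ICFL(w)$ and $\CFL_{in}(w)$ in \cite{back}.
A characterization of $\ICFL(w)$ by borders, with a simpler linear-time algorithm
that starts from $\CFL_{in}(w)$, was obtained in \cite{border}. More recently, the
inverse Lyndon array has been constructed in linear time over general ordered
alphabets \cite{array}.

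The order of growth of these algorithms cannot be improved over a general ordered
alphabet. The natural finer measure is the number of comparisons. Here the closest
earlier work, besides \cite{duval}, is that of Franceschini and Hagerup \cite{FH}.
They find the greatest suffix of a word with at most $4n/3$ comparisons. This
gives the last factor of $\ICFL(w)$, but not the other factors. For the whole of
either factorization, we know of no earlier upper bound with leading constant
below $3/2$, and of no lower bound beyond the trivial $n-1$.

We are thus led to the following question: {\em how many comparisons of letters
are needed to compute $\ICFL(w)$?} We prove that, for every $n\ge1$, the answer in
the worst case is exactly
$$\left\lfloor \frac{7(n-1)}{5}\right\rfloor$$
(Theorem \ref{main}). One linear-time algorithm computes both $\ICFL(w)$ and
$\CFL_{in}(w)$ within this bound. Conversely, no deterministic algorithm does
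better for $\ICFL(w)$, for any other inverse Lyndon factorization, or for the
Lyndon factorization. In view of \cite{FH}, computing $\ICFL(w)$ is therefore
strictly harder than computing its last factor.

Our algorithm is Duval's, modified in a single configuration, where it skips a
letter and comes back to it afterwards. Most of the work goes into the lower
bound, which must handle comparisons made in any order between any positions. As
in the classical lower bounds for selection \cite[Section 5.3.3]{knuth}, we count
the comparisons that each letter loses. We construct an adversary which forces two
superfluous losses for every five letters.

The sections are arranged as follows. Section \ref{prel} contains definitions and
the known results that we use. The algorithm is given in Section \ref{upper}. In
Section \ref{plain} we introduce the words produced by the adversary and find
comparisons that every algorithm has to make on them. Section \ref{block} gives a
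strategy for five consecutive letters. In Section \ref{lower} we combine copies of
this strategy and prove the lower bound.

\section{Preliminaries}\label{prel}

Our terminology is that of \cite{BDZZ}.

\subsection{Words and orders}

Let $(\Sigma,<)$ be a totally ordered alphabet. We write $w[i]$ for the $i$th
letter of a word $w$, and $w[i..j]$ for $w[i]\cdots w[j]$. A {\it border} of $w$
is a proper prefix of $w$ which is also a suffix. The lexicographic order is
denoted by $\prec$, a proper prefix of a word being smaller than the word. We
write $u\ll v$ if $u\prec v$ and $u$ is not a prefix of $v$. The lexicographic
order obtained from the inverse of $<$ is denoted by $\prec_{in}$. Thus $u\ll v$
implies $v\prec_{in}u$. The {\it greatest suffix} of a word always refers to
$\prec$.

A nonempty word is a {\it Lyndon word} if it is smaller for $\prec$ than all its
proper nonempty suffixes. It is an {\it anti-Lyndon word} if the same holds for
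$\prec_{in}$. It is an {\it inverse Lyndon word} if it is its own greatest suffix.
The following facts are proved in \cite{BDZZ}. Nonempty prefixes of inverse Lyndon
words are inverse Lyndon words. If $v$ is a proper nonempty suffix of an
anti-Lyndon word $\ell$, then $v\ll\ell$. In particular $\ell$ is an inverse
Lyndon word.

\subsection{Factorizations}

We denote by $\CFL(w)$ the factorization of $w$ into Lyndon words that is
nonincreasing for $\prec$, and by $\CFL_{in}(w)$ the factorization into
anti-Lyndon words that is nonincreasing for $\prec_{in}$. An {\it inverse Lyndon
factorization} is a factorization $(m_1,\ldots,m_k)$ into inverse Lyndon words
with $m_1\ll\cdots\ll m_k$. The factorizations of the empty word are empty.

We shall not need the recursive definition of $\ICFL(w)$ in \cite{BDZZ}, but only
the following result of \cite{border}.

\begin{theorem}\label{known}
Let $w\in\Sigma^+$. Then $\ICFL(w)$ is the only inverse Lyndon factorization
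$(m_1,\ldots,m_k)$ of $w$ in which no nonempty border of $m_i$ is a prefix of
$m_{i+1}$, $1\le i<k$. Its last factor is the longest suffix of $w$ which is an
inverse Lyndon word.
\end{theorem}

\begin{corollary}\label{peel}
If $w=w'u$ and $u$ is the greatest suffix of $w$, then $\ICFL(w)=(\ICFL(w'),u)$.
\end{corollary}
\begin{proof}
The word $u$ is an inverse Lyndon word and no longer suffix of $w$ is one. So $u$
is the last factor. The other factors satisfy the condition on borders, hence they
form $\ICFL(w')$.
\end{proof}

Every inverse Lyndon word $u$ has a unique {\it standard form} $u=\ell^kv$, where
$\ell$ is an anti-Lyndon word, $k\ge1$ and $v$ is a proper prefix of $\ell$
\cite{BDZZ,duval}. We set $\kappa(u)=k|\ell|$. Note that $\kappa(u)>|v|$. The next
lemma is due to Duval \cite{duval}. We state it for the inverse order.

\begin{lemma}\label{duval}
Let $u=\ell^kv$ be an inverse Lyndon word in standard form. Let $a$ be the letter
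such that $va$ is a prefix of $\ell$, and let $b\in\Sigma$, $z\in\Sigma^*$.
\begin{itemize}
\item[(1)] If $b<a$, then $ub$ is an anti-Lyndon word.
\item[(2)] If $b=a$, then $ub$ is an inverse Lyndon word with the same $\ell$.
\item[(3)] If $b>a$, then $\CFL_{in}(ubz)$ consists of $k$ copies of $\ell$
followed by $\CFL_{in}(vbz)$.
\item[(4)] $\CFL_{in}(u)$ consists of $k$ copies of $\ell$ followed by
$\CFL_{in}(v)$.
\end{itemize}
\end{lemma}

\subsection{The comparison model}

An algorithm is deterministic and knows $n=|w|$. It has access to $w$ only through
comparisons $w[i]:w[j]$, whose outcome is $<$, $=$ or $>$. It returns a
factorization as the set of positions where the factors start.

The upper bound holds over every ordered alphabet. For the lower bound we assume
that $\Sigma$ has at least $n$ letters. Then every ordering of $n$ positions, with
ties allowed, is realized by a word over $\Sigma$. So we may take the letters to
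be rational numbers.

\section{Computing $\ICFL$ with few comparisons}\label{upper}

Let $\mu(j)$ be the starting position of the greatest suffix of $w[1..j]$. In this
section we give an algorithm, called \textbf{Scan}, which outputs
$\mu(1),\ldots,\mu(n)$ and $\CFL_{in}(w)$. By Corollary \ref{peel}, the factors of
$\ICFL(w)$ start at $\mu(n)$, $\mu(\mu(n)-1)$, and so on. Hence $\ICFL(w)$, and
indeed $\ICFL$ of any prefix of $w$, is then obtained with no further comparison.

\subsection{Description of Scan}

The algorithm maintains an inverse Lyndon word $u=w[i..j]$, with standard form
$\ell^kv$. Initially $i=j=1$ and $\mu(1)=1$. A {\it reduction} outputs $k$ copies
of $\ell$ and adds $\kappa(u)$ to $i$, so that $u$ becomes $v$. To {\it read} the
next letter means to increase $j$ by one and to output $\mu(j)=i$.

A {\it move} is one step of Duval's algorithm. It compares $b=w[j+1]$ with the
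letter $a$ of Lemma \ref{duval}. If $b\le a$, it reads $b$. If $b>a$, it makes a
reduction, and then it reads $b$ only if $u$ has become empty.

While $j<n$, \textbf{Scan} repeats the following. If $u=xyx$ for letters $y<x$
(that is, $|u|=3$ and $|\ell|=2$) and $j+3\le n$, it calls \textbf{Look-ahead}
(Algorithm \ref{look}). Otherwise it makes one move. When $j=n$, it makes
reductions as long as $v$ is nonempty, and finally it outputs the $k$ remaining
copies of $\ell$.

Inside \textbf{Look-ahead}, a move omits its comparison whenever the outcome
follows by transitivity from the form $xyx$ of the initial word and from the
comparisons already made in the same call.

\begin{algorithm}[htb]
$(s,t,p)\gets(w[j+1],w[j+2],w[j+3])$\;
compare $t$ with $x$\;
\uIf{$t<x$}{make moves until $t$ is read\;}
\uElseIf{$t>x$}{
  compare $s$ with $x$\;
  \eIf{$s>x$}{make moves until $s$ is read\;}{make moves until $t$ is read\;}
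}
\Else{
  compare $s$ with $y$\;
  \eIf{$s\le y$}{make moves until $t$ is read\;}{
    compare $p$ with $s$\;
    \If{$p>s$}{compare $p$ with $x$\;}
    make moves until $p$ is read\;}
}
\caption{Look-ahead, called when $u=xyx$ with $y<x$}\label{look}
\end{algorithm}

\begin{example}\label{ex1}
Let $a<b<c<d$. On $w=dadbdc$, two moves give $u=dad$. Then \textbf{Look-ahead}
finds $d=d$, $b>a$, $c>b$ and $c<d$. The comparison of $b$ with $d$ is saved, so
six comparisons are made instead of seven. On $w=cacbcd$ seven comparisons are
made. Here $\mu=(1,1,1,3,3,6)$, $\ICFL(w)=(ca,cbc,d)$ and
$\CFL_{in}(w)=(ca,cb,c,d)$.
\end{example}

\subsection{Correctness of Scan}

\begin{proposition}\label{correct}
\textbf{Scan} outputs $\mu(1),\ldots,\mu(n)$ and $\CFL_{in}(w)$.
\end{proposition}
\begin{proof}
\textbf{Look-ahead} changes only the way in which the outcomes of the moves are
found. By Lemma \ref{duval}, $u$ is an inverse Lyndon word after each move, and the
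factors that are output form $\CFL_{in}(w)$.

Suppose that $b>a$, with the notation of that lemma. A suffix of $ubz$ which
starts with one of the $k$ copies of $\ell$ begins with $va$, so it is smaller
than $vbz$. A suffix which starts strictly inside such a copy begins with a proper
nonempty suffix of $\ell$, so it is smaller than $ubz$. Hence the reduction
discards no position $\mu(j')$ with $j'>j$. When a letter is read, the greatest
suffix of $w[1..j]$ is therefore a suffix of the new word $u$, and so it is $u$.
\end{proof}

\subsection{Performance of Scan}

For each $m\le|u|$ we store the length $\per(m)$ of the anti-Lyndon word in the
standard form of $u[1..m]$. When a letter is read, the new value is given by Lemma
\ref{duval}. After a reduction the stored values remain valid, because $v$ is a
prefix of $u$.

\begin{proposition}\label{count}
\textbf{Scan} runs in time $\mathcal O(n)$ and makes at most
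$\lfloor7(n-1)/5\rfloor$ comparisons.
\end{proposition}
\begin{proof}
Each move increases $i$ or $j$, so the running time is linear. Let $e$ be the
number of comparisons made so far, minus $j-1$. Set
$$\Phi=\begin{cases}2(i-1)+1&\text{if }\kappa(u)\ge3,\\
2(i-1)&\text{otherwise.}\end{cases}$$
Initially $e=\Phi=0$, and we always have $\Phi\le2(n-1)$. We must show that
$5e\le2(n-1)$ at the end. We check that the increments satisfy
$5\Delta e\le\Delta\Phi$.

First consider a move made outside \textbf{Look-ahead}, from a word not of the
form $xyx$ with $y<x$. If it reads a letter, then $\Delta e=0$. Moreover
$\Delta\Phi\ge0$, since either $i$ increases, or $i$ is unchanged and $\kappa(u)$
does not decrease. If it reads no letter, then $\Delta e=1$ and $v$ is nonempty.
So $|\ell|\ge2$, and $\kappa(u)=2$ would mean $u=xyx$. Therefore
$\Delta\Phi\ge2\kappa(u)-1\ge5$.

Next consider a call to \textbf{Look-ahead}, which starts with $\kappa(u)=2$.
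After $s$ is read, $u$ is $xyxs$ if $s\le y$, it is $xs$ if $y<s\le x$, and it is
$s$ if $s>x$. In each case $v$ is empty. So $t$ is to be compared with the first
letter of $u$, and the outcome is already known whenever $t$ is read. Just before
the moves for $p$, the word $u$ is $xsx$ or $sx$. So $p$ is to be compared with a
letter equal to $s$ and, if $p>s$, possibly with $x$. These outcomes are known
too. We obtain the following table, where a listed comparison may occasionally be
omitted.
\begin{center}\small
\begin{tabular}{lllcc}
\toprule
case & comparisons besides $t:x$ & new $u$ & $\Delta e\le$ & $\Delta\Phi\ge$\\
\midrule
$t\le x,\ s\le y$ & $s:y$ & $xyxst$ & 0 & 0\\
$t<x,\ y<s\le x$ & $s:y,\ s:x$ & $xst$ & 1 & 5\\
$t<x<s$ & $s:y,\ s:x$ & $st$ & 1 & 6\\
$t>x,\ s>x$ & $s:x$ & $s$ & 1 & 6\\
$t>x,\ s\le x$ & $s:x,\ s:y$ & $t$ & 1 & 8\\
$t=x,\ y<s\le x,\ p\le s$ & $s:y,\ p:s,\ s:x$ & $xstp$ & 1 & 5\\
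$t=x<s,\ p\le s$ & $s:y,\ p:s,\ s:x$ & $stp$ & 1 & 6\\
$t=x,\ y<s<p\le x$ & $s:y,\ p:s,\ p:x$ & $tp$ & 1 & 8\\
$t=x<p,\ y<s<p$ & $s:y,\ p:s,\ p:x,\ s:x$ & $p$ & 2 & 10\\
\bottomrule
\end{tabular}
\end{center}
In the second and sixth rows $i$ increases by $2$, and $\kappa(u)$ becomes $3$ and
$4$, respectively.

It remains to consider the case where the main loop meets $u=xyx$ with
$n-j\in\{1,2\}$. At that moment $i\le n-3$, so $5e\le\Phi\le2(n-1)-6$. The next
letter is read with at most two comparisons, and then $v$ is empty. A last letter,
if there is one, is read with one comparison. So $e$ increases by at most one, and
again $5e\le2(n-1)$.
\end{proof}

The table of the values $\per(m)$ can be dispensed with.

\begin{proposition}\label{space}
The bounds of Proposition \ref{count} can be achieved with read-only input,
write-only output and a constant number of integer variables of
$\mathcal O(\log n)$ bits.
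\end{proposition}
\begin{proof}
Call {\it checkpoints} the integers $c2^h$ with $1\le c\le7$ and $h\ge0$. Let
$m^*$ be the greatest checkpoint not exceeding $m$. Then $m^*>4m/5$, and $m^*=m$
for $m\le8$. Let $M$ be the greatest length of $u$ since the beginning or since
the last {\it restart}, defined below. We keep $\per(m)$ only for $m=|u|$ and for
the checkpoints $m$ with $M/64<m\le|u|$. These are boundedly many values.

After a reduction from $u=\ell^kv$ to $v$, we recover the values that we need by
rereading part of $v$. By items (1) and (2) of Lemma \ref{duval}, this takes one
comparison per letter.

If $v$ is nonempty and $|v|^*>M/64$, we reread from the checkpoint $|v|^*$. The
cost is less than $\kappa(u)/5$, and it is zero unless $\kappa(u)\ge10$.

Otherwise we restart: we reread $v$ from its first letter and then reset $M$. The
cost is zero if $v$ is empty, and less than $\frac54|v|^*<M/50$ if not. Since the
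previous restart, some reduction, possibly the present one, was applied to a word
$u'$ of length $M$. We charge the cost to that reduction. As $\kappa(u')>M/2$, the
charge is an integer smaller than $\kappa(u')/25$. No reduction is charged by two
restarts.

Thus only reductions with $\kappa=\kappa(u)\ge10$ and $v$ nonempty receive new
costs. None of them occurs in \textbf{Look-ahead}, or after the exceptional case
at the end of the previous proof. Each of them increases $\Phi$ by at least
$2\kappa-1$ and contributes at most $1+\kappa/5+\kappa/25$ to $e$. Since
$5+6\kappa/5\le2\kappa-1$ for $\kappa\ge10$, the bound $5e\le2(n-1)$ still holds.
The time spent on rereading is proportional to its cost.
\end{proof}

\section{Plain words}\label{plain}

We now turn to the lower bound. We prove it for a class of factorizations which
contains $\CFL_{in}(w)$ and all the inverse Lyndon factorizations of $w$.

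\subsection{Admissible factorizations}

\begin{definition}
A factorization $(m_1,\ldots,m_k)$ is {\it admissible} if its factors are inverse
Lyndon words and $m_1\succeq_{in}\cdots\succeq_{in}m_k$.
\end{definition}

A position of $w$ is a {\it record} if its letter is greater than all earlier
letters. It is {\it low} if its letter is smaller than some earlier letter.

\begin{lemma}\label{cuts}
In an admissible factorization, a factor starts at every record and no factor
starts at a low position.
\end{lemma}
\begin{proof}
The first letter of an inverse Lyndon word is its greatest letter, and the first
letters of the factors are nondecreasing for $<$.
\end{proof}

\begin{definition}
A word is {\it plain} if adjacent letters are different and the letter at any low
position occurs only once. In a plain word $w$, the letters at low positions are
{\it low} and the other letters are {\it high}.

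The {\it ceiling} of a low letter $w[j]$ is the greatest letter of $w[1..j]$. The
ceiling of a high letter, other than the greatest one, is the next greater high
letter. A low letter immediately preceded by a high letter $x$ is a {\it follower}
of $x$. Its ceiling is then $x$. It is {\it covered} if $x$ has a greater follower.
\end{definition}

\begin{lemma}\label{follower}
Let $w$ be plain and let $g$ be the greatest follower of a high letter $x$. In any
admissible factorization of $w$, some factor of length at least two starts with
$x$, and the last such factor starts with $xg$.
\end{lemma}
\begin{proof}
By Lemma \ref{cuts}, the occurrence of $xg$ lies in one factor $m$. The first
letter of $m$ is at least $x$ and at most the ceiling of $g$, so it is $x$. The
second letter of any factor starting with $x$ is a follower of $x$. Since $m$ is
its own greatest suffix, it starts with $xg$. A later factor $m'$ starting with
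$xg'$ would have $g'<g$. This gives $m\prec_{in}m'$, which is excluded.
\end{proof}

\subsection{Penalties}

\begin{definition}
Consider comparisons made on a plain word. A comparison with outcome $a<b$ is
{\it lost} by the letter $a$. It is {\it idle} if $b$ is greater than the ceiling
of $a$, or if $a$ is a covered follower and $b$ is its ceiling. A {\it penalty} is
either one idle comparison, or a pair of comparisons lost by the same letter.
\end{definition}

\begin{example}
The word $cacbcd$ of Example \ref{ex1} is plain. Its high letters are $c$ and $d$.
The followers of $c$ are $a$ and $b$, and $a$ is covered. Among the comparisons
made by \textbf{Scan}, those with outcomes $a<c$ and $b<d$ are idle.
\end{example}

\begin{proposition}\label{penalties}
Suppose that an algorithm returns an admissible factorization of every word of
length $n$. If its comparisons on a plain word $w$ contain $m$ pairwise disjoint
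penalties, then it makes at least $n-1+m$ comparisons on $w$.
\end{proposition}
\begin{proof}
If a change of $w$ preserves the outcomes of all the comparisons made, then it
preserves the output. Let $\varepsilon>0$ be smaller than every gap between
distinct letters of $w$.

We first claim that the occurrences of each letter are connected by the
comparisons with outcome $=$. If not, take a connected component which does not
contain the first occurrence of the letter. This letter is high. Adding
$\varepsilon$ to the letters of the component makes its first position a record,
and subtracting $\varepsilon$ makes that position low. Both changes preserve all
outcomes, contrary to Lemma \ref{cuts}.

We next claim that each letter $a$, except the greatest one, loses a comparison
which is not idle. Suppose not, and let $x$ be the ceiling of $a$. Let $b$ be the
greatest follower of $x$ if $a$ is a covered follower, and let $b=x$ otherwise.
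Then $a<b$, and $a$ loses only to letters greater than $b$. So replacing every
occurrence of $a$ by $b+\varepsilon$ preserves all outcomes. There are three cases.
\begin{itemize}
\item If $a$ is high, the first occurrence of $x$ was a record and becomes low.
This contradicts Lemma \ref{cuts}.
\item If $a$ is low and is not a covered follower, its position becomes a record.
This also contradicts Lemma \ref{cuts}.
\item If $a$ is a covered follower, the new word is plain and has the same
occurrences of $x$, but the greatest follower of $x$ is at another position. This
contradicts Lemma \ref{follower}.
\end{itemize}

Let $d$ be the number of distinct letters of $w$. The first claim gives $n-d$
comparisons with outcome $=$. By the second, we can select $d-1$ comparisons which
are not idle and are lost by distinct letters. Every penalty contains a lost
comparison which has not been selected. The total is at least $(n-d)+(d-1)+m$.
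\end{proof}

\section{A strategy for five letters}\label{block}

A {\it block} consists of five consecutive positions, whose letters are denoted by
the symbols $p,q,r,s,t$, in this order. Two further symbols $x,y$, with $y<x$,
represent the part of the word that precedes the block. Their intended meaning is
the following.
\begin{quote}
(H) The letter just before the block is $x$, no earlier letter is greater than
$x$, and $y$ is a follower of $x$ located before the block.
\end{quote}
A {\it query} $uv$ asks for the comparison of two of the seven symbols. The
strategy answers queries one at a time, and gradually chooses an order on the
symbols, with ties allowed. In this order $t$ is maximal, so that $t$ can play the
role of $x$ in the next block. The aim is to force two penalties if $t$ repeats an
earlier letter, and three otherwise.

\subsection{Description of the strategy}

We use four conventions.
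\begin{itemize}
\item The query $xy$ is answered by $y<x$, and a repeated query is answered as
before. Such queries have no other effect.
\item To {\it retire} a symbol is to declare it smaller than all the symbols not
yet retired. Queries involving it are answered accordingly, and later ones have no
other effect. Retired symbols are omitted from the chains below.
\item For $z\in\{p,r\}$, the notation $[z]$ in a chain stands for one of
$y<x<z$ and $z<y<x$. The choice is postponed until $yz$ or $xz$ is asked. The
query $yz$ selects the first order, and $xz$ selects the second.
\item To {\it settle} the block with a chain is to answer the current query and
all later ones according to that chain, after one possible correction. Suppose
that $t$ is tied in the chain, and that the query $ut$ has been asked, now or
earlier, where $u$ is the greatest symbol below $t$. Then $t$ is {\it raised},
that is, made greater than all the other symbols.
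\end{itemize}
A settled block is {\it tied} if, after this correction, $t$ is equal to another
symbol. Otherwise it is {\it untied}. A block is {\it finished} if it is settled
and no choice remains postponed.

\paragraph{First phase.}
We call $x,y,p,q$ the {\it left} symbols and $r,s,t$ the {\it right} symbols.
There are four states $A,B,C,D$, and the initial one is $A$. Given a chain
$\Lambda$ on the left symbols, set
$$U(\Lambda):\ \Lambda<s<r=t,\qquad
V(\Lambda):\ s<r<\Lambda<t,\qquad
W(\Lambda):\ \Lambda<r<s<t.$$
For a left symbol $u$, define the chain $\Lambda_u$ according to the current state.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & $A$ & $B$ & $C$ & $D$\\
\midrule
$u\ne q$ & $[p]<q$ & $[p]<q$ & $p<q$ & $q<p$\\
$u=q$ & $q<[p]$ & postponed & $q<p$ & $q<p$\\
\bottomrule
\end{tabular}
\end{center}
In the postponed entry we fix $y<x<q$ and wait for the first of the queries $xp$,
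$yp$, $pq$. The first two select $y<x<q<p$, and the third selects $[p]<q$.

A query between two right symbols is answered according to $s<r<t$, and does not
change the state. A query between two left symbols is treated as follows.
\begin{itemize}
\item[(R1)] $xq$ in state $A$. Answer $x<q$ and go to $B$.
\item[(R2)] $yp$ in state $A$; $xp$ or $yp$ in state $B$. Retire $y$, then $x$,
and go to $C$.
\item[(R3)] $xp$ or $pq$ in state $A$. Retire $p$ and declare $q=x$. From now on
$q$ is another name for $x$. Enter the second phase with $(z,f)=(r,s)$.
\item[(R4)] $yq$ in state $A$; $yq$ or $pq$ in state $B$. Settle with $V([p]<q)$
if $rt$ has been asked, and with $U([p]<q)$ otherwise.
\item[(R5)] $pq$ in state $C$. If $rt$ has been asked, answer $q<p$ and go to $D$.
Otherwise settle with $q<s<p=r=t$.
\end{itemize}
A query $uv$ between a left symbol $u$ and a right symbol $v$ ends the first phase.
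\begin{itemize}
\item[(R6)] $rt$ has not been asked. Settle with $U(\Lambda_u)$.
\item[(R7)] $rt$ has been asked and $v=t$. If the state is $D$ and $u=p$, settle
with $q<s<p=r<t$. Otherwise settle with $V(\Lambda_u)$.
\item[(R8)] $rt$ has been asked, $v=s$, and $rs$ has not been asked. Settle with
$W(\Lambda_u)$.
\item[(R9)] $rt$ has been asked, and either $v=r$, or $v=s$ and $rs$ has been
asked. Retire $s$, then $r$. In state $C$ or $D$, settle with $q<p=t$. In state
$A$ or $B$, enter the second phase with $(z,f)=(p,q)$.
\end{itemize}

\paragraph{Second phase.}
The symbols in play are now $x,y,z,f,t$. In the word, $z$ comes immediately after
an occurrence of $x$, and $f$ immediately after $z$. The block will be settled
with one of the following chains.
\begin{align*}
\text{Up}:&\quad y<x<f<z=t,\\
\text{Down}:&\quad f<z<y<x=t,\\
\text{Top}:&\quad [z]<f<t\ \text{ if $x<f$ has been answered},\qquad
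f<[z]<t\ \text{ otherwise}.
\end{align*}
We say that $x$ {\it has lost} if $x<f$ or $x<t$ has been answered, and that $z$
{\it has lost} if $z<t$ has been answered. Answers from the first phase count
here. Each entry of the next table is either the name of the chain with which the
block is settled, or an answer that leaves it unsettled.
\begin{center}\small
\begin{tabular}{clll}
\toprule
query & neither has lost & $x$ has lost & $z$ has lost\\
\midrule
$yz$ & Up & Up & Down\\
$yf$ & Up & Up & $f<y$\\
$yt$ & Up & Up & Top\\
$xz$ & Down & Up & Down\\
$xf$ & Down if $zf$ was asked, else $x<f$ & Up & $f<x$\\
$xt$ & $x<t$ & Up & Top\\
$zf$ & $f<z$ & Top if $xf$ was asked, else $f<z$ & $f<z$\\
$zt$ & $z<t$ & Top & (repeated)\\
$ft$ & $f<t$ & $f<t$ & $f<t$\\
\bottomrule
\end{tabular}
\end{center}

\begin{example}
The queries $rt,yp,pq,pt$ lead through the states $A,C,D$. By (R7) the block is
settled with $y<x<q<s<p=r<t$, so it is untied. There are three penalties: $y<p$,
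$q<p$, and the pair $r<t$, $p<t$.
\end{example}

\subsection{Correctness of the strategy}

\begin{lemma}\label{consistent}
The retirements, and the chain with which the block is settled, agree with all
earlier answers. A query $ut$ put to an unsettled block is answered by $u<t$.
\end{lemma}
\begin{proof}
We disregard $y<x$ and the answers involving a symbol already retired. In the
first phase, the answers are some of $s<r$, $s<t$, $r<t$, together with $x<q$ in
state $B$ and $q<p$ in state $D$. The retirements respect these answers. The
chains with $r=t$ are used only if $rt$ has not been asked, and $W$ only if $rs$
has not been asked. The chains used in state $B$ contain $x<q$, and those used in
state $D$ contain $q<p$.

In the second phase, the answers given so far have one of three forms, which
correspond to the three columns of the table:
\begin{itemize}
\item[(a)] some of $f<z$, $f<t$;
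\item[(b)] $x<t$ and some of $f<z$, $f<t$; or else $x<f$ and possibly $f<t$;
\item[(c)] $z<t$ and some answers in which $f$ is the smaller symbol.
\end{itemize}
This is true after (R3) and after (R9), and every entry of the table that leaves
the block unsettled preserves it. Up is used in cases (a) and (b), and Down in
cases (a) and (c). Each agrees with the answers in these cases. Top agrees with
them in all three cases.

The second assertion is read off from the rules. It also shows that raising $t$
contradicts no answer.
\end{proof}

\begin{lemma}\label{shape}
Consider a finished block, preceded by a letter $x$ which is maximal so far. Then
adjacent letters of $xpqrst$ are different, and two of these letters can be equal
only at positions that are not low. If the block is tied, the greatest symbol
below $t$ is either a follower of $t$ inside the block, or it is $y$ and $t=x$.
\end{lemma}
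\begin{proof}
The ties are $q=x$ in (R3), $r=t$ in $U$, $p=r=t$ in (R5), $p=r$ in (R7), $p=t$ in
(R9), $z=t$ in Up and $x=t$ in Down. None joins adjacent positions, and in each
case the common letter is maximal so far. The greatest symbol below $t$ is $s$ in
$U$ and (R5), $q$ in (R9), $f$ in Up and $y$ in Down.
\end{proof}

\begin{lemma}\label{unfinished}
If the block is not finished, there are two orders on its symbols which agree with
all the answers, and a position which is a record for one order and low for the
other. If the block is settled, both orders extend its chain. If it is not, $t$ is
greater than all the other symbols in both.
\end{lemma}
\begin{proof}
In the first phase, take a chain $\Lambda$ on the left symbols that agrees with
the answers. Use $\Lambda<s<r<t$ and $V(\Lambda)$, and the position of $r$. In the
second phase, use the two orders represented by Top, and the position of $z$. For
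a settled block, use the two choices for $[z]$. If the postponed entry for
$\Lambda_q$ is still open, first replace it by $[p]<q$.
\end{proof}

\begin{proposition}\label{local}
Suppose that a finished block occurs, with the order chosen by the strategy, in a
plain word where {\rm(H)} holds. Then its queries contain two disjoint penalties,
and three if the block is untied.
\end{proposition}
\begin{proof}
We begin with four observations.
\begin{itemize}
\item[(O1)] The query that decides a bracket $[z]$ is idle. Indeed, either $y$
loses to $z$, which is above its ceiling $x$, or $z$ loses to $x$ and is a
follower of $x$ covered by $y$.
\item[(O2)] If $x$ and $z$ have each lost to a symbol placed above $[z]$, then one
of these two losses is idle. Indeed, the greater of $x,z$ is the ceiling of the
smaller.
\item[(O3)] Rule (R2) gives a penalty, since either $y<p$ is idle, or $x$ has lost
to both $q$ and $p$. So one penalty is in hand in states $C$ and $D$.
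\item[(O4)] When $V$ or $W$ is used, $r<t$ has been answered. It is idle, because
the ceiling of $r$ is a left symbol in $V$ and is $s$ in $W$.
\end{itemize}
We first count the penalties before any raising of $t$.

\medskip\noindent{\it Rule} (R4). One penalty comes from (O1). The other is the
idle comparison $y<q$ if the query is $yq$, and comes from (O2) if it is $pq$. If
$V$ is used, (O4) gives a third.

\medskip\noindent{\it Settling by} (R5). One penalty comes from (O3). Moreover $q$
and $s$ are followers of $p=r$, and $q<s$. So $q<p$ is idle.

\medskip\noindent{\it Rule} (R7) {\it in state $D$ with $u=p$.} We have the same
two penalties. The pair $r<t$, $p<t$ is a third, since $p=r$.

\medskip\noindent{\it The other cases of} (R6), (R7), (R8). Here $v$ is placed
above all the left symbols. Leave aside for a moment the postponed entry. Then the
ceiling of $u$ is a left symbol, except in (R8) with state $D$ and $u=p$, where it
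is $r<s=v$. So $u<v$ is idle. A second penalty comes from (O1) in states $A,B$ and
from (O3) in states $C,D$.

Now consider the postponed entry. If it is decided by $xp$ or $yp$, this query
gives a penalty as in (O3), and $q<v$ is idle because the ceiling of $q$ is $p$.
If it is decided by $pq$, two penalties come from (O1) and (O2).

In (R7) and (R8), (O4) gives a third penalty in all these cases.

\medskip\noindent{\it Rule} (R9). The symbol $v$ loses for the second time, which
gives a penalty. In states $C,D$ the block is settled and tied, and (O3) gives the
other penalty.

\medskip\noindent{\it The second phase.} One penalty is in hand on entry. It is
either the pair from (R9), or the query of (R3), in which the covered follower $p$
loses to $x$. It consists of losses of a retired symbol, so it is disjoint from
the following ones.
\begin{itemize}
\item With Up, either $y$ loses to a symbol greater than $x$, or $x$ loses for the
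second time.
\item With Down in the first column, either $z<x$ is idle as in (O1), or $f$ loses
for the second time. With Down in the third column, $z$ loses for the second time.
\item With Top, (O1) gives one penalty and we need one more. If the query is $yt$,
it is idle. Otherwise (O2) applies.
\end{itemize}

Finally, suppose that $t$ is raised. This cannot happen in (R9), where $qt$ has
not been asked, or with Down, where $yt$ has not been asked. So it happens with
$U$, (R5) or Up, and the penalties found above remain valid. The answer $s<t$ or
$f<t$ that caused the raising has not been used. It is now idle, because the
ceiling of its loser is $r$ or $z$, respectively. This is the third penalty.
\end{proof}

We shall use two features of the penalties exhibited in this proof.
\begin{itemize}
\item[(F1)] Whenever an answer $u<t$ is counted as idle, the ceiling of $u$ is one
of the seven symbols and is smaller than $t$.
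\item[(F2)] Apart from the queries involving $y$, the presence of $y$ in the word
is used only to show that a loss $z<x$ is idle, where $z\in\{p,r\}$ is a follower
of $x$ smaller than $y$. At most one such loss is counted for each $z$.
\end{itemize}

\section{The lower bound}\label{lower}

We first treat the lengths $n=5k+4$, $k\ge0$, and $n=5k+1$, $k\ge1$.

\subsection{Description of the adversary}

If $n=5k+4$, the word consists of a head $xyx$, of $k$ blocks, and of one last
letter. The head provides the symbols $x,y$ of block $1$. If $n=5k+1$ there is no
head. In this case block $1$ starts in state $C$, and its symbols $x,y$ are
retired and do not occur in the word. In both cases we regard the last letter as
the symbol $p$ of a short block $k+1$, settled from the outset with the chain $[p]$.

For a tied block, let $y'$ be its greatest symbol below $t$. For an untied block,
let $y'$ be a new {\it fictitious} symbol, inserted immediately below $t$, which
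corresponds to no position. The symbols $x,y$ of the next block stand for the
symbols $t,y'$ of this one.

Suppose that the algorithm compares $w[a]$ and $w[b]$, with $a<b$. If both lie in
the head, the answer is given by $y<x$. Otherwise, let $w[b]$ be the symbol $v$ of
block $j$, and let $w[a]$ be the symbol $u$ of block $i$. For a position in the
head we take $i=1$ and $u\in\{x,y\}$. While $i<j$, apply the first of the
following rules that fits.
\begin{itemize}
\item[(G1)] If $u$ is $t$, or if block $i$ is settled and $u$ is tied with $t$,
pass to block $i+1$ with $u=x$.
\item[(G2)] If block $i$ is settled and $u$ is its symbol $y'$, pass to block
$i+1$ with $u=y$.
\item[(G3)] Otherwise answer $w[a]<w[b]$ and stop. If block $i$ is unsettled, also
submit the query $ut$ to it.
\end{itemize}
If block $j$ is reached, submit the query $uv$ to it and return its answer.

Each comparison produces at most one query, in one block. The symbol $u$ always
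stands for the letter $w[a]$, so no query involves a fictitious symbol.

\subsection{Correctness of the adversary}

Fix an algorithm that returns an admissible factorization of every word of length
$n$, and run it against the adversary. At any moment, choose an order for each
block: its final order if it is finished, and one of the two orders of Lemma
\ref{unfinished} otherwise. Unsettled blocks then count as untied.

\begin{lemma}\label{glue}
There is a word which induces the chosen order on every block and agrees with all
the answers given. In this word, the symbols of block $i$ that are smaller than its
symbol $y'$ are smaller than all the letters of later blocks.
\end{lemma}
\begin{proof}
In each block $i\le k$, the two greatest values are $y'<t$, and they are identified
with the values $y<x$ of block $i+1$. List the values of block $1$ below $y'$,
then those of block $2$ below $y'$, and so on, ending with all the values of block
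$k+1$. Assign increasing numbers to this list. By descending induction on $i$,
this induces the chosen order on block $i$. The second assertion is clear.

Rules (G1) and (G2) do not change the value of $u$. So an answer returned by block
$j$ is true, by Lemmas \ref{consistent} and \ref{unfinished}. For (G3) it suffices
to show that $u<y'$ in block $i$. If the block was already settled, this holds
because (G1) and (G2) did not apply. Otherwise $ut$ was asked and answered by
$u<t$. By the rule for raising $t$, the symbol $u$ is then not $y'$, and hence
$u<y'$.
\end{proof}

\begin{proposition}\label{force}
The algorithm makes at least $n-1+2k$ comparisons if $n=5k+1$, and at least
$n-1+(2k+1)$ if $n=5k+4$.
\end{proposition}
\begin{proof}
When the algorithm stops, every block is finished. Otherwise Lemmas
\ref{unfinished} and \ref{glue} would give two words with the same output and a
position which is a record in one and low in the other, contrary to Lemma
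\ref{cuts}.

Let $w$ be the word given by Lemma \ref{glue}. By Lemma \ref{shape} and induction
on the blocks, $w$ is plain, and (H) holds for every block, except that $y$ may be
fictitious and that block $1$ may have no head.

We now count penalties. Proposition \ref{local} provides two for each tied block
and three for each untied one, and (O1) provides one for block $k+1$. Three points
need attention.

First, a query $ut$ produced by (G3) corresponds to an actual loss of $u$ to
$w[b]$, and not to $t$. This does not matter if the query belongs to a pair. If it
is counted as idle, then by (F1) the ceiling of $u$ is a high letter among the
seven symbols, smaller than $t$. The symbol $y'$ is low or fictitious, so this
ceiling is smaller than $y'$. By Lemma \ref{glue} it is smaller than $w[b]$. Hence
the actual comparison is idle as well.

Second, each untied block creates one fictitious symbol. It serves as $y$ in one
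or more of the following blocks, always with the same letter $x$. By (F2), the
penalties that depend on it are losses to $x$ of distinct followers of $x$. All
but at most one of these followers are covered in $w$. So we must discard at most
one penalty for each untied block, and this is made up for by the third penalty of
that block.

Third, if there is no head, block $1$ lacks the penalty (O3). Its other penalties
do not involve $x$ or $y$.

Penalties of different blocks come from different comparisons. There remain at
least $2k+1$ disjoint penalties if $n=5k+4$, and at least $2k$ if $n=5k+1$. We
conclude by Proposition \ref{penalties}.
\end{proof}

\subsection{The exact number of comparisons}

\begin{theorem}\label{main}
Let $n\ge1$ and let $\Sigma$ be an ordered alphabet with at least $n$ letters. For
each of the following problems on words $w$ of length $n$, the optimal worst-case
number of comparisons of a deterministic algorithm is $\lfloor7(n-1)/5\rfloor$:
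\begin{itemize}
\item[(1)] computing $\ICFL(w)$;
\item[(2)] computing some inverse Lyndon factorization of $w$;
\item[(3)] computing $\CFL_{in}(w)$, or computing $\CFL(w)$;
\item[(4)] computing the greatest suffix of every prefix of $w$.
\end{itemize}
Over any ordered alphabet, each problem can be solved within this bound in time
$\mathcal O(n)$, and problems {\rm(3)} and {\rm(4)} with constant working space as
well.
\end{theorem}
\begin{proof}
Reversing the order of the alphabet exchanges $\CFL$ and $\CFL_{in}$. So the upper
bounds follow from Corollary \ref{peel} and Propositions \ref{correct},
\ref{count} and \ref{space}.

Let $C(n)$ be the optimal worst-case number of comparisons for computing some
admissible factorization. A solution to (1), (2), (4) or the first problem in (3)
yields such a factorization with no further comparison. It therefore suffices to
prove that $C(n)\ge g(n)$, where $g(n)=\lfloor7(n-1)/5\rfloor$.

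This is trivial for $n=1$. Since $g(5k+1)=7k$ and $g(5k+4)=7k+4$, Proposition
\ref{force} proves it for the other $n\equiv1,4\pmod5$. For the remaining $n$ we
have $g(n)=g(n-1)+1$, so it is enough to show that $C(n)\ge C(n-1)+1$.

Take an optimal algorithm for length $n$. Run it on a word $w$ of length $n-1$
followed by a letter greater than all those of $w$. By Lemma \ref{cuts}, this
letter forms a factor by itself, and the other factors form an admissible
factorization of $w$. The last position is compared at least once, since otherwise
it could be made low without changing the output. The comparisons involving it
have known outcomes and can be omitted. Thus $C(n-1)\le C(n)-1$.
\end{proof}

\end{document}
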